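\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\noindent{\bf\large The Kolmogorov-Marcinkiewicz-Zygmund strong law and its refinement hold for $\varphi$-mixing sequences whenever they hold for independent ones}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} Let $\{X_n\}$ be a strictly stationary, mean zero, $\varphi$-mixing sequence in a real separable Banach space. Let $S_n$ be its partial sums and $S_n^*$ those of independent copies of $X_1$. We prove that for $1/2<\alpha<1$,
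\[
\E\max_{k\le n}\|S_k\|\le C\max_{m\le n}\Big(\frac nm\Big)^{\alpha}\E\|S_m^*\|,\qquad n\ge1 .
\]
There is no hypothesis on the geometry of the space, on the mixing rate, or on moments beyond the first. It follows that, for $0<p<2$, each of the laws
\[
\frac{S_n}{n^{1/p}}\to0\ \ \text{a.s.},\qquad\quad \sum_{n=1}^\infty\frac1n\Big(\frac{\|S_n\|}{n^{1/p}}\Big)<\infty\ \ \text{a.s.}
\]
holds as soon as it holds for $S_n^*$. In particular, the theorems of de Acosta and of Hechner and Heinkel extend to all stationary $\varphi$-mixing sequences under their original moment conditions. Absolute regularity, at any rate, is not enough.

\medskip
\noindent{\bf Keywords} Strong law of large numbers $\cdot$ Uniform mixing $\cdot$ Banach space $\cdot$ Rademacher and stable type $\cdot$ Empirical process $\cdot$ Poisson process

\medskip
\noindent{\bf Mathematics Subject Classification} Primary: 60F15; Secondary: 60B12 $\cdot$ 60G10

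\section{Introduction and preliminaries}

Let $(\B,\|\cdot\|)$ be a real separable Banach space and $\{X_n;\,n\in\mathbb Z\}$ a strictly stationary sequence of $\B$-valued random variables, each distributed as $X$. Let $\{X_n^*;\,n\ge1\}$ be independent copies of $X$, and put
\[
S_n=\sum_{k=1}^nX_k,\qquad M_n=\max_{k\le n}\|S_k\|,\qquad S_n^*=\sum_{k=1}^nX_k^* .
\]
For independent summands, the Kolmogorov-Marcinkiewicz-Zygmund strong law of large numbers (SLLN) takes the following form.

\begin{theorem}
{\rm(Azarov--Volodin form: Azlarov and Volodin [1], de Acosta [3])}. For $0<p<2$, $S_n^*/n^{1/p}\to0$ almost surely (a.s.) if and only if $\E\|X\|^p<\infty$ and $S_n^*/n^{1/p}\to0$ in probability. For $1\le p<2$, this happens for every $X$ with $\E X=0$ and $\E\|X\|^p<\infty$ if and only if $\B$ is of Rademacher type $p$.
\end{theorem}

Following Hechner and Heinkel [7], Li, Qi and Rosalsky [15] studied the refined law
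\begin{equation}\label{ref}
\sum_{n=1}^\infty\frac1n\Big(\frac{\|S_n^*\|}{n^{1/p}}\Big)<\infty\quad\text{a.s.}
\end{equation}

\begin{theorem}
{\rm([7], [15])}. For $0<p<1$, \eqref{ref} is equivalent to $\E\|X\|^p<\infty$. For $1<p<2$, it is equivalent to $\sum_n n^{-1-1/p}\E\|S_n^*\|<\infty$ and it implies
\begin{equation}\label{lor}
\E X=0\quad\text{and}\quad\int_0^\infty\PP^{1/p}(\|X\|>t)\,dt<\infty .
\end{equation}
If $1<p<2$ and $\B$ is of stable type $p$, then \eqref{lor} implies \eqref{ref}.
\end{theorem}

For $p=1$ and $\B$ of stable type $1$, [15, Theorem 2.3] characterizes \eqref{ref} by three explicit conditions. See [14] for the two notions of type.

This paper asks whether independence is needed for any of this. Write $\F_t=\sigma(X_i;\,i\le t)$ and
\[
\varphi(d)=\sup\big\{|\PP(G\mid F)-\PP(G)|:\ F\in\F_0,\ \PP(F)>0,\ G\in\sigma(X_i;\,i\ge d)\big\}.
\]
The sequence is {\it $\varphi$-mixing} if $\varphi(d)\to0$. On the real line, the SLLN under mixing conditions has been studied thoroughly; see Peligrad [20] and Rio [21]. In Banach spaces, Kiesel [10] treated summability methods and Baum-Katz estimates for $\varphi$-mixing sequences, Zhang [22] obtained Rosenthal inequalities for mixing fields, and Dedecker and Merlev\`ede [5] obtained Marcinkiewicz-Zygmund laws from projective conditions and smoothness of the norm. Type alone does not cope with every kind of weak dependence: Neri [17] has shown that the SLLN with $p>1$ can fail for bounded pairwise independent vectors in a space of type $2$.

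Closest to our aim are two results on empirical processes. Nobel and Dembo [18] proved that a uniform law of large numbers with $p=1$ passes from independent to absolutely regular samples. Deb and Mukherjee [4] found that large classes retain their independent-sample rate of convergence under slow mixing. Their bounds involve bracketing entropy and the decay of the mixing coefficients. We know of no earlier result for $p>1$ that transfers the SLLN in an arbitrary Banach space, and our results need neither entropy nor a rate.

The difficulty is that symmetrization is unavailable and that blocking loses an unbounded factor. Our argument rests on two observations. A dependence with a moderate density is almost invisible in a sum of many independent blocks; this is akin to the broken sample phenomenon of Bai and Hsing [2] (see also [9]). A dependence with a large density has small conditional probability given the past, so that chains of such dependences die out geometrically.

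Section 2 states the results. Sections 3 and 4 contain general lemmas on mixing sequences and on Poisson sums. The main inequality is proved in Section 5 and its consequences in Section 6. We write $\LL(Y)$ for the law of $Y$ and $\|Y\|_2=(\E\|Y\|^2)^{1/2}$. In Sections 3--5 the letter $C$ stands for constants that depend only on $\alpha$ and may change from line to line.

\section{Statement of the main results}

\begin{theorem}
For each $1/2<\alpha<1$ there are $\eps>0$ and $C<\infty$, depending only on $\alpha$, with the following property. If $\E\|X\|<\infty$, $\E X=0$ and $\varphi(d)\le\eps$, then
\begin{equation}\label{main}
\E M_n\le C\,d\,\max_{1\le m\le n}\Big(\frac nm\Big)^{\alpha}\E\|S_m^*\|,\qquad n\ge1 .
\end{equation}
\end{theorem}

\begin{theorem}
Let $\{X_n\}$ be $\varphi$-mixing and $0<p<2$. If $S_n^*/n^{1/p}\to0$ a.s., then $S_n/n^{1/p}\to0$ a.s.
\end{theorem}

\begin{theorem}
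Let $\{X_n\}$ be $\varphi$-mixing and $0<p<2$. If \eqref{ref} holds, then
\[
\sum_{n=1}^\infty\frac1n\Big(\frac{\|S_n\|}{n^{1/p}}\Big)<\infty\quad\text{a.s.}
\]
If $1<p<2$, then moreover
\begin{equation}\label{refm}
\sum_{n=1}^\infty\frac1n\Big(\frac{\E M_n}{n^{1/p}}\Big)<\infty .
\end{equation}
\end{theorem}

Thus every sufficient condition for either law in the independent case, including the one in [15] for $p=1$, remains sufficient under $\varphi$-mixing. The geometric characterizations also carry over.

\begin{corollary}
Let $1\le p<2$. Then $\B$ is of Rademacher type $p$ if and only if, for every stationary $\varphi$-mixing sequence in $\B$,
\[
S_n/n^{1/p}\to0\ \text{a.s.}\iff \E\|X\|^p<\infty\ \text{and}\ \E X=0 .
\]
\end{corollary}

\begin{corollary}
Let $1<p<2$, let $\B$ be of stable type $p$, and let $\{X_n\}$ be $\varphi$-mixing. Then \eqref{refm} and \eqref{lor} are equivalent.
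\end{corollary}

\begin{corollary}
Let $\{\xi_n\}$ be a stationary $\varphi$-mixing sequence, $\mathcal G$ a countable class of integrable functions, and $0<\gamma<1/2$. If
\[
\E\sup_{f\in\mathcal G}\Big|\frac1n\sum_{i=1}^nf(\xi_i)-\E f(\xi_1)\Big|\le Kn^{-\gamma},\qquad n\ge1,
\]
holds with the $\xi_i$ replaced by independent copies, then it holds for $\{\xi_n\}$ with $K$ multiplied by a constant that depends only on $\gamma$ and the mixing coefficients.
\end{corollary}

Let $\beta(d)$ be the total variation distance between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i\ge d}$ and the product of their laws. The next result shows that $\varphi$ cannot be replaced by $\beta$, in contrast with the case $p=1$.

\begin{theorem}
Let $1<p<2$ and let $\{\eps_d\}$ be any sequence in $(0,1]$. There is a stationary sequence in the unit ball of $\ell_1$ with $\beta(d)\le\eps_d$ for all $d$, such that $S_n^*/n^{1/p}\to0$ a.s. but $S_n/n^{1/p}$ does not tend to $0$ in probability.
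\end{theorem}

\begin{remark}
Theorems 2.2 and 2.3 go in one direction only, as they must: if $X_n=Y_n-Y_{n+1}$ with $Y_n$ i.i.d.\ and bounded, then $S_n$ is bounded whatever $S_n^*$ does. Nothing is claimed here about the endpoint $\alpha=1/2$.
\end{remark}

\section{Some general results for $\varphi$-mixing sequences}

In Sections 3--5 we fix $\alpha\in(1/2,1)$, put $\delta=(2\alpha-1)/4$, and fix $0<\eps\le1/100$ with $1+4\sqrt\eps\le2^\delta$. We assume that $\varphi(1)\le\eps$. Then, a.s., the conditional law of $(X_i)_{i>t}$ given $\F_t$ is within $\eps$ of its unconditional law on every measurable set.

The first lemma is Peligrad's [19] version of the Ottaviani and Hoffmann-J{\o}rgensen inequalities.

\begin{lemma}
Let $Y_i=f(X_i)$ be integrable and Banach space valued. Put $T_k=Y_1+\dots+Y_k$, $M=\max_{k\le L}\|T_k\|$ and $a=\max_{k\le L}\E\|T_k\|$. Then

{\bf(i)} $\PP(M>2x)\le2\PP(\|T_L\|>x)$ for $x\ge4a$;

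{\bf(ii)} $\E M^q\le C\big(a^q+\E\max_{i\le L}\|Y_i\|^q\big)$ for $q=1,2$.
\end{lemma}

\noindent{\it Proof} Stop at the first $k$ with $\|T_k\|>2x$. The conditional probability of $\|T_L-T_k\|>x$ is at most $a/x+\eps\le1/2$, which gives (i). In particular $\PP(M>400a)\le1/100$. Stopping at the first $k$ with $\|T_k\|>x$, we get
\[
\PP(M>2x+400a)\le\PP\Big(\max_{i\le L}\|Y_i\|>x\Big)+\tfrac1{50}\PP(M>x).
\]
Integration against $qx^{q-1}dx$ gives (ii). $\Box$

\medskip
The next lemma replaces the inequality for $\|S_n^*\|-\E\|S_n^*\|$ on which de Acosta's proof rests. It uses a doubling argument in the manner of Ibragimov [8].

\begin{lemma}
Let $N\le n$ be powers of $2$ and suppose that
\begin{equation}\label{tail}
\PP(\|X\|>t^\alpha)\le1/t,\qquad0<t\le n .
\end{equation}
Put $v=n^\alpha N^{-\delta}$ and $c=(n/N)^\alpha$. Let
\begin{equation}\label{form}
F=\Phi\Big(\sum_{i}w_iX_iI_E(X_i)\Big),
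\end{equation}
where $1\le i\le n$, $\Phi$ is $1$-Lipschitz, $|w_i|\le1$, and $E\subseteq\{\|x\|\le c\}$ is Borel. Divide $\{1,\dots,n\}$ into $\ell$ intervals, and let $\tilde F$ be obtained from $F$ by making the corresponding segments of the sequence independent. Then for $x>0$,
\[
\PP(|F-\E F|>x)\le Ce^{-x/(Cv)},\quad|\E F-\E\tilde F|\le C\ell v,\quad\PP(|\tilde F-\E\tilde F|>x)\le Ce^{-x/(C\ell v)} .
\]
\end{lemma}

\noindent{\it Proof} Suppose two laws $Q,Q'$ are within $\eps$ in total variation and $f$ has standard deviation at most $V$ under both. Couple them so that they differ with probability at most $\eps$, and let $\Delta$ be the difference of the two values of $f$. Then $|\E\Delta|\le\sqrt\eps\|\Delta\|_2\le\sqrt\eps(|\E\Delta|+2V)$, so that
\begin{equation}\label{over}
\Big|\int f\,dQ-\int f\,dQ'\Big|\le4\sqrt\eps\,V .
\end{equation}

Let $\mu_L=\LL(X_1,\dots,X_L)$. Call a law $Q$ on $\B^L$ {\it admissible} if, for each $0\le t<L$, the conditional law of $(x_{t+1},\dots,x_L)$ given $(x_1,\dots,x_t)$ is a.s.\ within $\eps$ of $\mu_{L-t}$. The law $\mu_L$ is admissible. If $Q$ is admissible, so are its initial marginals and, a.s., the conditional laws just mentioned. Let $V(L,c)$ be the supremum of the standard deviations of functions of the form \eqref{form} of at most $L$ coordinates, with $E\subseteq\{\|x\|\le c\}$, under admissible laws.

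For such a function, let $G_t$ be its integral over the coordinates after $t$ with respect to the stationary law. Both $G_t$ and the function obtained by fixing the first $t$ coordinates are again of the form \eqref{form}. If at most $L$ coordinates follow $t$, then \eqref{over} gives
\begin{equation}\label{fresh}
|\E_Q(F\mid x_1,\dots,x_t)-G_t|\le4\sqrt\eps\,V(L,c).
\end{equation}
Conditioning on the first $L$ of $2L$ coordinates, we find that
\[
V(2L,c)^2\le V(L,c)^2+(1+4\sqrt\eps)^2V(L,c)^2,\quad\text{whence}\quad V(2L,c)\le2^{\alpha-\delta}V(L,c).
\]

Now let $2L\le n$ be a power of $2$. The number of $i\le2L$ with $\|x_i\|>L^\alpha$ has a bounded second moment under admissible laws. Indeed, this is trivial for $L<4$. Otherwise, within each of $8$ intervals of length $L/4$, a further such index has conditional probability at most $1/4+\eps$ by \eqref{tail}. Hence
\[
V(2L,(2L)^\alpha)\le V(2L,L^\alpha)+CL^\alpha\le2^{\alpha-\delta}V(L,L^\alpha)+CL^\alpha .
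\]
As $V(1,1)\le1$, this gives $V(L,L^\alpha)\le CL^\alpha$ for powers of two $L\le n$. Therefore
\[
V(n,c)\le N^{\alpha-\delta}V(n/N,c)\le Cv .
\]

Consider the martingale $m_t=\E(F\mid X_1,\dots,X_t)$. By \eqref{fresh}, $m_t$ is within $Cv+c\le Cv$ of the value of $G_t$ at $x_t=0$, which depends only on $X_1,\dots,X_{t-1}$. So $|m_t-m_{t-1}|\le Cv$, and $\E((F-m_{t-1})^2\mid X_1,\dots,X_t)\le Cv^2$. The John-Nirenberg inequality for martingales [6, Chapter III] gives the first assertion.

By \eqref{fresh}, making the first segment independent of the rest changes $\E F$ by at most $Cv$. Integrating that segment out and repeating gives the second assertion. Finally, $\tilde F-\E\tilde F$ is a sum of $\ell$ martingale differences, each of which conditionally satisfies the first assertion. The triangle inequality in the exponential Orlicz norm gives the third. $\Box$

\medskip
In what follows, the density of one measure with respect to another is taken to be $\infty$ on a null set carrying the singular part. The coefficients $\varphi(d)$ need not be summable along any prescribed sequence. The next lemma produces a summable substitute, at the price of a factor $4$.

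\begin{lemma}
There are numbers $q_j\ge0$ with $\sum_{j\ge1}q_j\le1$ such that the following holds for all $1\le g<L$. If $U=(X_i)_{i\le0}$ and $W=(X_i)_{g<i\le L}$, then for every measurable set $D$,
\[
\PP((U,W)\in D)\le\sum_{g<j\le L}q_j+4\,(\LL(U)\otimes\LL(W))(D).
\]
\end{lemma}

\noindent{\it Proof} For $s\ge0$, let $\tau(s)$ be the first $t>s$ at which the density of the conditional law of $(X_{s+1},\dots,X_t)$ given $\F_s$, with respect to its unconditional law, exceeds $2$. For a fixed past, let $y$ and $z$ be the probabilities of $\{\tau(s)<\infty\}$ under the conditional and the unconditional law of the future. Then $2z\le y\le z+\eps$, so $y\le2\eps$.

Let $\mathcal S$ be the set of finite terms of the sequence of stopping times $0,\tau(0),\tau(\tau(0)),\dots$. Then $\E(\#\mathcal S\mid\F_0)\le(1-2\eps)^{-1}\le2$. Put $q_j=\PP(j\in\mathcal S)$, so that $\sum_{j\ge1}q_j\le1$. If $\mathcal S$ misses $(g,L]$, then some $s\le g$ has $s\in\mathcal S$ and $\tau(s)>L$. With $D_U$ the section of $D$ at $U$,
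\[
\PP\big(s\in\mathcal S,\ \tau(s)>L,\ (U,W)\in D\big)\le2\,\E\big[I\{s\in\mathcal S\}\,\LL(W)(D_U)\big].
\]
Summing over $s$ completes the proof. $\Box$

\medskip
We also need some terminology. Let $D_1,\dots,D_\ell$ be random elements of Polish spaces, let $P_{(a,b]}$ be the law of $(D_i)_{a<i\le b}$, and let $\Lambda\ge1$. For $a<t<b$, say that the {\it cut} $t$ is {\it singular in} $(a,b]$ if the density of $P_{(a,b]}$ with respect to $P_{(a,t]}\otimes P_{(t,b]}$, evaluated at the data, exceeds $\Lambda$. Two facts are immediate.

\medskip
{\bf(S1)} Restricted to the set where $t$ is not singular, $P_{(a,b]}\le\Lambda\,P_{(a,t]}\otimes P_{(t,b]}$.

{\bf(S2)} For almost every value of $(D_i)_{a<i\le t}$, the set of values of $(D_i)_{t<i\le b}$ that make $t$ singular has $P_{(t,b]}$-measure at most $1/\Lambda$.

\section{Some general results for Poisson sums}

For a finite measure $\nu$ on $\B$ with a finite first moment, let $\Pi(\nu)$ be the sum of the points of a Poisson process of intensity $\nu$, minus $\int x\,d\nu$. Put $\Pi_Y(t)=\Pi(t\LL(Y))$. A {\it test function} is a convex $1$-Lipschitz function $\Phi$ on $\B$. By Jensen's inequality, $\E\Phi(\Pi(\nu))$ increases with $\nu$. Also, $\Pi_{Y+Z}(t)$ can be realized as a sum of (dependent) copies of $\Pi_Y(t)$ and $\Pi_Z(t)$.

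For a random vector $U$, write $U\prec(Y,a,t,e)$ if every test function satisfies
\[
\E\Phi(U)\le\sup_{s\ge1}\E\Phi\big(as\,\Pi_Y(t/s^2)\big)+e .
\]
The relation persists when $a$ is increased, and it obeys three rules.

\medskip
{\bf(R1)} If $U\prec(Y,a,t,e)$ and $U'\prec(Y,a',t,e')$, then $U+U'\prec(Y,a+a',t,e+e')$, whatever the joint law.

{\bf(R2)} If $\theta\le1$ and $\nu\le\theta t\LL(Y)$ on $\B\setminus\{0\}$, then $\Pi(\nu)\prec(Y,\sqrt\theta,t,0)$.

{\bf(R3)} If $U\prec(Y,a,t,e)$, and $\Pi_Y(m)\prec(Z,a',m\ell,e'\sqrt m)$ for all $m>0$, then $U\prec(Z,aa',t\ell,e+ae'\sqrt t)$.

\medskip
\noindent For (R1), use $\Phi(U+U')\le\lambda\Phi(U/\lambda)+(1-\lambda)\Phi(U'/(1-\lambda))$ with $\lambda=a/(a+a')$. For (R2), take $s=\theta^{-1/2}$. For (R3), use the test function $\Phi(as\,\cdot)/(as)$ and $m=t/s^2$.

\begin{lemma}
Let $\nu$ be a finite measure on $\B\times\B$ with marginals $\nu',\nu''$, and let $\nu^+$ be its image under addition. Let $\nu^0$ be a finite measure on $\B$, and suppose that $\nu\le R\,\pi'\otimes\pi''$ with $\pi',\pi''\le\nu^0$. If $\nu^0+\nu^+$ and $\nu^0+\nu'+\nu''$ have second moments at most $\sigma^2$, then for every test function
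\[
\big|\E\Phi(\Pi(\nu^0+\nu^+))-\E\Phi(\Pi(\nu^0+\nu'+\nu''))\big|\le\sigma\sqrt{2R\,\nu(\B\times\B)} .
\]
\end{lemma}

\noindent{\it Proof} Put $\nu_s=\nu^0+s\nu^++(1-s)(\nu'+\nu'')$ and $W=\Pi(\nu_s)$. The vector $\int x\,d\nu_s$ does not depend on $s$. Differentiating the Poisson series (see also [12]) gives $\frac d{ds}\E\Phi(W)=\int K\,d\nu$, where
\[
K(x,y)=\E\big[\Phi(W+x+y)-\Phi(W+x)-\Phi(W+y)+\Phi(W)\big].
\]
By Last and Penrose [13], the variance of a Poisson functional $f$ with intensity $\nu_s$ equals $\sum_{k\ge1}\frac1{k!}\int(\E D^kf)^2d\nu_s^{\otimes k}$ and is at most $\int\E(D_xf)^2d\nu_s(x)$. Here $D_x$ is the increment caused by adding the point $x$. Keeping the term $k=2$, we get
\[
\int K^2d\nu\le R\iint K^2\,d\nu_s\,d\nu_s\le2R\operatorname{Var}\Phi(W)\le2R\sigma^2 .
\]
Now apply the Cauchy-Schwarz inequality and integrate over $s$. $\Box$

\medskip
For a Borel set $E\subseteq\B$, put $X^E=XI_E(X)$ and $S_L^E=\sum_{i=1}^L(X_iI_E(X_i)-\E X^E)$. The next lemma is the central step.

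\begin{lemma}
Let $E$ be bounded. For all $L,\ell\ge1$ and $m>0$,
\[
\Pi_{S^E_{\ell L}}(m)\prec\big(S_L^E,\ C,\ m\ell,\ C\ell^{14}\sqrt m\,\|S_L^E\|_2\big).
\]
\end{lemma}

\noindent{\it Proof} Write $S_{\ell L}^E=Y_1+\dots+Y_\ell$ as a sum of consecutive blocks, each distributed as $Y=S_L^E$, and put $Y_J=\sum_{i\in J}Y_i$. Define singular cuts with $D_i=Y_i$ and $\Lambda=\ell^2/\eps$.

We dissect $(0,\ell]$ in generations. Generation $0$ starts with $(0,\ell]$. Within a generation, an interval having a cut that is not singular in it is split at the first such cut, and this is repeated as long as possible. Call the resulting intervals {\it clusters}. Every cut of a cluster is singular in that cluster. The last index of each cluster is then removed, and the nonempty remainders start the next generation. Let $g(i)<\ell$ be the generation in which $i$ is removed. We claim that
\begin{equation}\label{gen}
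\PP(g(i)\ge j\mid Y_1,\dots,Y_i)\le(2\eps)^j .
\end{equation}

Let $T(t)$ be the least $b$ such that $t$ is singular in some $(a,b]$, with $T(t)=\infty$ if there is none. This is a stopping time. By (S2) and mixing,
\[
\PP(T(t)<\infty\mid Y_1,\dots,Y_t)\le\eps+\ell^2/\Lambda=2\eps .
\]
Suppose $g(i)\ge j$. The clusters of generations $j-1,\dots,0$ that contain $i$ have right endpoints $b_1<\dots<b_j$, all greater than $i$. Moreover $T(t)\le b_r$ whenever $i\le t<b_r$. Put $t_0=i$ and $t_r=T(t_{r-1})$. By induction $t_r\le b_r$, so $t_j<\infty$. This has conditional probability at most $(2\eps)^j$, which proves \eqref{gen}.

To a random family $\mathcal J$ of intervals attach the measure $m\,\E\sum_{J\in\mathcal J}\delta_{Y_J}$, where $\delta_y$ is the point mass at $y$. Let $\nu_j$, $\lambda_j$ and $\kappa_j$ be attached to the starting intervals, the clusters and the removed indices of generation $j$. Then $\Pi(\nu_0)=\Pi_{S^E_{\ell L}}(m)$ and $\nu_\ell=0$. Also, $\Pi(\lambda_j)$ is a sum of copies of $\Pi(\kappa_j)$ and $\Pi(\nu_{j+1})$. By \eqref{gen} and (R2),
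\[
\Pi(\kappa_j)\prec(Y,(2\eps)^{j/2},m\ell,0).
\]
Let $\eta=\ell^{-8}$ and $\omega=\eta m\sum_J\LL(Y_J)$, the sum being over all subintervals of $(0,\ell]$. Then $\Pi(\omega)$ is a sum of at most $\ell^3$ copies of $\Pi_Y(\eta m)$, so $\Pi(\omega)\prec(Y,1/\ell,m\ell,0)$.

We pass from $\nu_j+\omega$ to $\lambda_j+\omega$ by going through the at most $\ell^3$ pairs $(J,t)$ of an interval and a cut, in order of decreasing length. At each step, $J$ is split into its parts $J',J''$ on the event that it is present and is to be split at $t$. This changes the attached measure exactly as in Lemma 4.1, with $\nu$ equal to $m$ times the law of $(Y_{J'},Y_{J''})$ restricted to that event. By (S1), we may take
\[
\pi'=\eta m\LL(Y_{J'}),\qquad\pi''=\eta m\LL(Y_{J''}),\qquad R=\Lambda/(\eta^2m).
\]
The intervals present at any stage are disjoint, so we may take $\sigma^2=2m\ell^2\|Y\|_2^2$. Each step therefore costs at most $C\ell^{10}\sqrt m\|Y\|_2$, and
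\[
\E\Phi(\Pi(\nu_j))\le\E\Phi(\Pi(\nu_j+\omega))\le\E\Phi(\Pi(\lambda_j+\omega))+C\ell^{13}\sqrt m\,\|Y\|_2 .
\]
Downward induction on $j$ with (R1) finishes the proof, since $\sum_{j<\ell}((2\eps)^{j/2}+1/\ell)\le C$. $\Box$

\begin{lemma}
Let $E$ be bounded. If $L=1$ or $L\,\PP(X\in E)\le\eps$, then for all $m>0$,
\[
\Pi_{S_L^E}(m)\prec\big(X^E,\ C,\ mL,\ \sqrt{mL}\,\|X^E\|_2\big).
\]
\end{lemma}

\noindent{\it Proof} Replace $S_L^E$ by the uncentered sum $Y=\sum_{i\le L}X_iI_E(X_i)$. The Poisson number of terms has variance $m$, so this changes the Poisson sum by at most $\sqrt m\,L\|\E X^E\|\le\sqrt{mL}\|X^E\|_2$ in mean. Write $Y=\sum_{j\ge0}Y^{(j)}$, where $Y^{(j)}$ is the term $X_i\in E$ that is followed by exactly $j$ further such terms, or $0$ if there is none. Given the past, a further term has probability at most $2\eps$. Hence $\LL(Y^{(j)})\le(2\eps)^jL\,\LL(X^E)$ off the origin. Apply (R2) and (R1). $\Box$

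\section{Proof of Theorem 2.1}

By splitting the sequence into $d$ arithmetic progressions, we may assume $d=1$. Let $\bar n$ be the value of $n$ for which \eqref{main} is to be proved. Scale $X$ so that $\max_{m\le\bar n}m^{-\alpha}\E\|S_m^*\|=1/16$. We must show that $\E M_{\bar n}\le C\bar n^\alpha$.

By [15, Lemma 3.1(ii)], $\E\max_{k\le m}\|X_k^*\|\le4\E\|S_m^*\|\le m^\alpha/4$ for $m\le\bar n$. Markov's inequality gives $m\PP(\|X\|>m^\alpha/2)\le1$. Hence \eqref{tail} holds for $0<t\le\bar n$. For $s\ge m^\alpha$ we have $m\PP(\|X\|>s)\le2\PP(\max_{k\le m}\|X_k^*\|>s)$. Consequently, for $0<t\le\bar n$, integers $m\le\bar n$ and $N\ge1$,
\begin{equation}\label{mom}
\E\|X\|^2I\{\|X\|\le t^\alpha\}\le Ct^{2\alpha-1},\qquad m\,\E\|X\|I\{\|X\|>(m/N)^\alpha\}\le(N+2)m^\alpha .
\end{equation}
For every $k\ge0$ and $0<t\le\bar n$, subadditivity gives $\E\|S_k^*\|\le k^\alpha/16+kt^{\alpha-1}/8$. Taking $k$ Poisson with mean $t$ and using monotonicity in the intensity, we get
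\begin{equation}\label{poi}
\E\|\Pi(\nu)\|\le t^\alpha\quad\text{if }\nu\le t\LL(X)\text{ off the origin and }t\le\bar n .
\end{equation}
Define the finite number
\[
A=\sup\big\{L^{-\alpha}\E\|S_L^E\|:\ L\le\bar n,\ E\text{ Borel}\big\}.
\]
We shall prove that $A\le C+A/2$. Until the last step, $n\le\bar n$ denotes a power of $2$. The first lemma treats a band of values whose size and frequency are polynomially related.

\begin{lemma}
There is $\kappa=\kappa(\alpha)\in(0,1)$ with the following property. Let $L,N\le n$ be powers of $2$ and $R\ge1$. Let $E\subseteq\{\|x\|\le(n/N)^\alpha\}$ satisfy $\PP(X\in E)\le N^R/n$. Then
\[
S_L^E\prec\big(X^E,\ C_R,\ L,\ C_R(1+A)n^\alpha N^{-\kappa}\big),
\]
where $C_R$ depends only on $\alpha$ and $R$.
\end{lemma}

\noindent{\it Proof} Put $a=\lceil8/\delta\rceil$ and $\kappa=\delta/(a+1)$, and let $\ell$ be the power of $2$ in $(N^\kappa,2N^\kappa]$. Define $L_0=\max(1,L/\ell^a)$ and $L_{r+1}=\max(1,L_r/\ell)$.

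By Lemma 3.2, making the $m=L/L_0\le\ell^a$ blocks of length $L_0$ independent costs at most $C\ell^an^\alpha N^{-\delta}\le Cn^\alpha N^{-\kappa}$. For centered $Y$, write $\Pi_Y(m)$ as a sum of $m$ independent copies of $\Pi_Y(1)$, and condition on the first potential summand $Y_i$ of each. The conditional expectation is $(1-e^{-1})\sum_{i\le m}Y_i$. Therefore
\[
S_L^E\prec(S^E_{L_0},\,2,\,L/L_0,\,Cn^\alpha N^{-\kappa}).
\]

As long as $L_r>1$, use Lemma 4.2 and (R3) to pass from $L_r$ to $L'=L_{r+1}$. Here $L'/L\le\ell^{-a}$. By Lemma 3.1(ii) and \eqref{mom}, the new error is at most the current coefficient times
\begin{align*}
C\ell^{14}\sqrt{L/L'}\,\|S_{L'}^E\|_2&\le C\ell^{14}\big(AL^\alpha(L'/L)^{2\delta}+\sqrt L\,\|X^E\|_2\big)\\
&\le C\ell^{14}n^\alpha\big(A\ell^{-16}+N^{-2\delta}\big)\le C(1+A)n^\alpha N^{-\kappa}.
\end{align*}
After at most $\lceil R/\kappa+\log_2(1/\eps)\rceil$ steps, either $L_r=1$ or $L_r\PP(X\in E)\le\eps$. Lemma 4.3 and (R3) then complete the proof, with a last error of at most $C_R\sqrt L\|X^E\|_2\le C_Rn^\alpha N^{-2\delta}$. $\Box$

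\medskip
The number of bands is unbounded, so they cannot be combined by the triangle inequality. The second lemma detaches one band from the smaller values.

\begin{lemma}
Let $\ell\ge2$, $g$, $L'=\ell^4g$, $L=\ell L'\le n$ and $N\le n$ be powers of $2$. Let $E$ and $E'$ be Borel sets with $E'\subseteq\{\|x\|\le(n/N)^\alpha\}$. There is a random set $\Gamma\subseteq\{1,\dots,\ell\}$ with
\[
\PP(k\in\Gamma)\le2\sum_{g<j\le L}q_j+\frac8\ell+L'\,\PP(X\in E),\qquad1\le k\le\ell,
\]
such that for every test function
\begin{align*}
\E\Phi(S_L^E+S_L^{E'})\le{}&\frac12\E\Phi\Big(2S_L^E+\sum_{k=1}^\ell Z_k\Big)+\frac12\E\Phi\Big(\sum_{k=1}^\ell(1+I_\Gamma(k))Z_k\Big)\\
&+Cn^\alpha\big(\ell^3N^{-\delta}+A/\ell\big).
\end{align*}
Here the $Z_k$ are independent copies of $S_{L'}^{E'}$, independent of $S_L^E$ and $\Gamma$.
\end{lemma}

\noindent{\it Proof} Delete the first $g$ terms of each block of length $L'$. Deleting these terms, and restoring them at the end, costs at most $C\ell Ag^\alpha\le CAn^\alpha/\ell$. Let $D_k$ be the vector of the remaining $X_i$ in the $k$th block. Let $U$ be what remains of $S_L^E$, and let $W_k$ be the part of $S_L^{E'}$ coming from $D_k$.

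Take $\Lambda=\ell^3$, and call a cut {\it bad} if it is singular in some interval. By (S2), Lemma 3.3 and stationarity, each cut is bad with probability at most $\sum_{g<j\le L}q_j+4/\ell$. Let $\Gamma$ consist of the blocks that are adjacent to a bad cut or contain a value in $E$. This gives the stated bound on $\PP(k\in\Gamma)$. By convexity,
\begin{equation}\label{cvx}
\Phi\Big(U+\sum_kW_k\Big)\le\frac12\Phi\Big(2U+\sum_{k\notin\Gamma}W_k\Big)+\frac12\Phi\Big(\sum_k(1+I_\Gamma(k))W_k\Big).
\end{equation}
Put $v=n^\alpha N^{-\delta}$, and let the $\tilde W_k$ be independent copies of $W_1$, independent of the data.

For a fixed set $G$ in place of $\Gamma$, Lemma 3.2 shows that the last term of \eqref{cvx} has exponential tails at scale $Cv$. It also shows that its mean changes by at most $C\ell v$ when the $W_k$ are replaced by the $\tilde W_k$. A union bound over the $2^\ell$ sets $G$ shows that the same replacement, with the random set $\Gamma$, costs at most $C\ell v$.

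For the other term put $\Psi_G(u)=\E\Phi(2u+\sum_{k\notin G}\tilde W_k)$, and fix $G$. On $\{\Gamma=G\}$, the vector $U$ agrees with a function of $(D_k)_{k\in G}$. Apply (S1) successively at the cuts adjacent to blocks outside $G$. The law of $(D_1,\dots,D_\ell)$ on this event is then at most $\Lambda^\ell$ times a probability measure under which the $D_k$, $k\notin G$, have their own laws and are independent of each other and of $(D_k)_{k\in G}$. Lemma 3.2 and summation over $G$ give
\[
\PP\Big(\Phi\Big(2U+\sum_{k\notin\Gamma}W_k\Big)-\Psi_\Gamma(U)>x\Big)\le C(2\Lambda)^\ell e^{-x/(C\ell v)} .
\]
So the expected difference is at most $C\ell^3v$. Finally $\Psi_G\le\Psi_\emptyset$ by Jensen's inequality. $\Box$

\medskip
\noindent{\it Proof of Theorem 2.1} Fix an integer $K\ge\max(7/\delta,4/\kappa)$. Let $N_0\ge2$ be a power of $2$, to be chosen later in terms of $\alpha$ alone. The constants $C$ below do not depend on $N_0$. Put $N_u=N_0^{K^u}$ and $\theta=\sum_{u\ge0}2^uN_u^{-\kappa/2}$. We claim that for every Borel set $E$,
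\begin{equation}\label{claim}
\E\|S_n^E\|\le Cn^\alpha\big(N_0+(1+A)\theta\big).
\end{equation}

{\it Step 1: the bands.} If $n<N_0$, then \eqref{claim} follows from \eqref{mom}. Otherwise let $h\ge0$ be the least integer with $N_{h+2}>n$, so that $N_h\le n$. By \eqref{mom}, the values with $\|x\|>(n/N_0)^\alpha$ contribute at most $CN_0n^\alpha$. By Lemma 5.1 with $N=N_h$ and $R=K^2$, together with \eqref{poi} and $2\alpha>1$, the values with $\|x\|\le(n/N_h)^\alpha$ contribute at most $Cn^\alpha(1+(1+A)\theta)$. There remain the bands
\[
E_u=E\cap\{(n/N_{u+1})^\alpha<\|x\|\le(n/N_u)^\alpha\},\qquad0\le u<h,
\]
for which $\PP(X\in E_u)\le N_{u+1}/n$. We treat even and odd $u$ separately. From now on $u$ runs through one parity class, and $E_u'$ is the union of the later bands in that class.

{\it Step 2: making the bands independent.} Put $L_{-2}=L_{-1}=n$ and
\[
L_u=n/N_{u+1}^2,\qquad\ell_u=L_{u-2}/L_u\in[N_{u+1},N_{u+1}^2],\qquad g_u=L_u/\ell_u^4\ge n/N_{u+1}^{10}\ge1 .
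\]
We shall use Lemma 5.2 for $E_u,E_u'$ with $L=L_{u-2}$, $L'=L_u$ and $N=N_{u+2}$. It gives
\[
\PP(k\in\Gamma)\le p_u:=2\sum_{g_u<j\le L_{u-2}}q_j+\frac9{N_{u+1}} .
\]
Since $g_u\ge L_{u+2}$, each $j$ lies in at most two of the ranges $(g_u,L_{u-2}]$. Hence $\sum_up_u\le C$.

Just before stage $u$, the set $\{1,\dots,n\}$ is divided into $n/L_{u-2}\le N_u^{2/K}$ intervals $J$ of length $L_{u-2}$. Each carries a random weight $w_J\le2^u$, which is a power of $2$. The vector under consideration is the sum of the terms detached at earlier stages and of the terms $w_J(S_J^{E_u}+S_J^{E'_u})$. Here $(S_J^{E_u},S_J^{E_u'})$ is a copy of $(S_{|J|}^{E_u},S_{|J|}^{E_u'})$. Given the earlier coins and random sets, all these terms are independent. Initially there is one interval, with weight $1$.

At stage $u$, apply Lemma 5.2 to each $J$ in turn, conditionally on everything else, and read its two terms as the outcomes of a fresh fair coin. On heads, $2w_JS_J^{E_u}$ is detached and the $\ell_u$ subintervals of $J$ inherit the weight $w_J$. On tails, nothing is detached and the $k$th subinterval gets the weight $w_J(1+I_\Gamma(k))$, with a fresh copy of $\Gamma$. The expected norm before the stage exceeds the expected norm after it by at most
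\[
CN_u^{2/K}2^un^\alpha\big(N_{u+1}^{6-K\delta}+A/N_{u+1}\big)\le C(1+A)2^uN_u^{-\kappa/2}n^\alpha .
\]
After the last stage, insert the terms that were omitted on tails. This can only increase the expected norm. We are left, up to an error $C(1+A)\theta n^\alpha$, with
\[
\E\Big\|\sum_u\sum_J2w_JS_J^{E_u}\Big\|,
\]
where, given the weights, the $S_J^{E_u}$ are independent over all pairs $(u,J)$.

Let $w(i)$ be the final weight of the index $i$. Weights never decrease, and $\E w(i)^4\le\prod_u(1+15p_u)\le C$. Hence the numbers $T_j=\#\{i\le n:\,w(i)\ge2^j\}$ satisfy
\begin{equation}\label{Tj}
\E T_j^\alpha\le(Cn16^{-j})^\alpha\le Cn^\alpha4^{-j}.
\end{equation}

{\it Step 3: comparison with independent sums.} Fix the weights. Apply Lemma 5.1, with $N=N_u$ and $R=K$, to each $S_J^{E_u}$ in turn, averaging over the other terms. The errors add up to at most
\[
C(1+A)n^\alpha\sum_u2^uN_u^{2/K-\kappa}\le C(1+A)\theta n^\alpha .
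\]
We obtain numbers $s_{u,J}\ge1$ and are left with
\[
C\,\E\Big\|\sum_{u,J}w_Js_{u,J}\,\Pi_{X^{E_u}}\big(|J|/s_{u,J}^2\big)\Big\|,
\]
the Poisson sums being independent.

Group together the terms with $w_J=2^j$ and $2^k\le s_{u,J}<2^{k+1}$. Within a group the terms are independent and centered, so their coefficients may be raised to $2^{j+k+1}$. For each $u$, the intervals in the group have total length at most $T_j$. As the bands are disjoint, the total intensity of the group is at most $4^{-k}T_j\LL(X)$ off the origin. By \eqref{poi} and \eqref{Tj}, the average over the weights of the last display is at most
\[
C\sum_{j,k\ge0}2^{j+k}4^{-k\alpha}\,\E T_j^\alpha\le Cn^\alpha .
\]
This proves \eqref{claim}.

{\it Step 4: conclusion.} Expand an arbitrary $L\le\bar n$ in base $2$. Then \eqref{claim} gives $A\le C(N_0+(1+A)\theta)$. Since $\theta\to0$ as $N_0\to\infty$, we can choose $N_0$ so that $C\theta\le1/2$. Then $A$ is bounded by a constant depending only on $\alpha$. Lemma 3.1(ii) and \eqref{mom} now give $\E M_{\bar n}\le C\bar n^\alpha$. $\Box$

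\section{Proofs of Theorems 2.2--2.4 and Corollaries 2.1--2.3}

Constants may now depend on $p$ and on the mixing coefficients. Put $H(m)=\E\|S_m^*\|$. For centered $X$ this is nondecreasing, so Theorem 2.1 gives
\begin{equation}\label{dy}
\E M_{2^k}\le C\sum_{j=0}^k2^{(k-j)\alpha}H(2^j).
\end{equation}
If $0<p<1$, the hypothesis of either Theorem 2.2 or Theorem 2.3 implies $\E\|X\|^p<\infty$. Truncation at $n^{1/p}$ then shows that $\sum_nn^{-1/p}\|X_n\|<\infty$ a.s., whatever the dependence. Both conclusions follow, so we consider only $p\ge1$.

\medskip
\noindent{\it Proof of Theorem 2.2} The hypothesis implies $\E\|X\|^p<\infty$ and $\E X=0$. For $p=1$ apply the ergodic theorem in $\B$ [16]. Let $p>1$ and fix $\alpha\in(1/2,1/p)$. Passing to progressions, we may assume $\varphi(1)\le\eps$. By Korzeniowski [11], the hypothesis also implies $H(n)=o(n^{1/p})$. Hence $\E M_n=o(n^{1/p})$ by \eqref{dy}.

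Let $u_j=\inf\{t\ge1:\PP(\|X\|>t)\le2^{-j}\}$. The moment condition says that $\sum_j(u_j2^{-j/p})^p<\infty$. For $n=2^k$ put
\[
c_n=2\max_{j\le k}2^{(k-j)\alpha}u_j,\qquad\theta_k=n^{-1/p}\big(c_n+n\E\|X\|I\{\|X\|>c_n\}\big).
\]
We have $\E\|X\|I\{\|X\|>c_n\}\le\sum_{j\ge k}2^{-j}u_{j+1}$. Since $\alpha<1/p<1$, the sequence $\{\theta_k\}$ is dominated by the convolution of $\{u_j2^{-j/p}\}$ with a summable sequence. So $\sum_k\theta_k^p<\infty$, and therefore $\sum_k\theta_k^2<\infty$.

Put
\[
S_n'=\sum_{i\le n}X_iI\{\|X_i\|\le c_n\},\qquad V_n=\sum_{i\le n}\|X_i\|I\{c_n<\|X_i\|\le n^{1/p}\}.
\]
Then $\E\|S_n'\|=o(n^{1/p})$. The variable $n^\alpha X/c_n$ satisfies \eqref{tail}, so Lemma 3.2 with $N=1$ gives $\operatorname{Var}\|S_n'\|\le Cc_n^2$. Lemma 3.1(ii) gives
\[
\E V_n^2\le C\big(\theta_k^2n^{2/p}+n\E\|X\|^2I\{\|X\|\le n^{1/p}\}\big).
\]
Thus, for $\eta>0$ and all large $k$,
\[
\PP(\|S_n\|>\eta n^{1/p})\le C\eta^{-2}\big(\theta_k^2+n^{1-2/p}\E\|X\|^2I\{\|X\|\le n^{1/p}\}\big)+n\PP(\|X\|>n^{1/p}).
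\]
The right side is summable over $n=2^k$. By Lemma 3.1(i), so is $\PP(M_n>2\eta n^{1/p})$. The Borel-Cantelli lemma completes the proof. $\Box$

\medskip
\noindent{\it Proof of Theorem 2.3} Let $1<p<2$. By Theorem 1.2, $\E X=0$ and $\sum_j2^{-j/p}H(2^j)<\infty$. Then \eqref{dy} with $\alpha<1/p$ gives \eqref{refm}, and the a.s.\ statement follows.

Let $p=1$. Put $U_n=\sum_{i\le n}X_iI\{\|X_i\|\le n\}$, let $U_n^*$ be its independent analogue, and put $h(n)=\E\|U_n^*-\E U_n^*\|$. By the necessity proof of [15, Theorem 2.3] up to formula (5.14), a part which uses no geometric hypothesis, \eqref{ref} implies
\[
\E\|X\|<\infty,\qquad\sum_nn^{-2}\|\E U_n\|<\infty,\qquad\sum_nn^{-2}h(n)<\infty .
\]
Almost surely $S_n=U_n$ for all large $n$. So it suffices to show that $\sum_nn^{-2}\E\|U_n-\E U_n\|<\infty$.

Put $a_i=\E\|X\|I\{2^{i-1}<\|X\|\le2^i\}$, a summable sequence. For $2^j\le n<2^{j+1}$ we have $h(2^j)\le h(n)+2^{j+1}a_{j+1}$. Hence $\sum_j2^{-j}h(2^j)<\infty$. Apply \eqref{dy} with $\alpha=3/4$ to the centered version of $XI\{\|X\|\le2^k\}$. For $2^{k-1}<n\le2^k$ we obtain
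\[
2^{-k}\E\|U_n-\E U_n\|\le2a_k+C\sum_{j\le k}2^{-(k-j)/4}\Big(2^{-j}h(2^j)+\sum_{j<i\le k}a_i\Big).
\]
The right side is summable in $k$. $\Box$

\medskip
\noindent{\it Proofs of Corollaries 2.1 and 2.2} Theorems 1.1, 1.2, 2.2 and 2.3 give everything except the necessity of the moment conditions. Choose $d$ with $\varphi(d)\le1/4$. Let $G_i\in\sigma(X_{id})$ be finitely many events, with union $G$. Decomposing $G$ according to the last $G_i$ that occurs, we get
\begin{equation}\label{last}
\big(\tfrac34-\PP(G)\big)\sum_i\PP(G_i)\le\PP(G).
\end{equation}
If $S_n/n^{1/p}\to0$ a.s., apply this to $G_i=\{\|X_{id}\|>i^{1/p}\}$ for large $i$. It gives $\E\|X\|^p<\infty$, and the ergodic theorem then gives $\E X=0$.

Inequality \eqref{last} also yields $\PP(2M_{nd}>t)\ge\frac14\min(1,n\PP(\|X\|>t))$. Multiply by $n^{-1-1/p}$, sum over $n$ and integrate over $t$. This shows that \eqref{refm} implies the integral condition in \eqref{lor}. It implies $\E X=0$ because $n\|\E X\|\le\E M_n$. $\Box$

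\medskip
\noindent{\it Proof of Corollary 2.3} Apply Theorem 2.1 with $\alpha=1-\gamma$ to $X_n=(f(\xi_n)-\E f(\xi_n))_f$, where $f$ runs through a finite subclass and the norm is the maximum norm. The constant does not depend on the subclass, so monotone convergence applies. $\Box$

\medskip
\noindent{\it Proof of Theorem 2.4} Let $j$ run through $2,4,8,\dots$. Choose $\pi_j>0$ such that $1/\pi_j$ is an integer and $2j^2\pi_j\le\min_{d\le j}\eps_d$. Then choose an integer $D_j$ so large that $a_j=\pi_j^{-1/p}D_j^{1/p-1}\le1/j$. Let $\zeta_i^{(j)}$, $i\in\mathbb Z$, be independent vectors in $\ell_1^{D_j}$. Each equals $0$ with probability $1-\pi_j$, and otherwise equals $a_j$ times a uniformly chosen signed coordinate vector. In the $\ell_1$-sum of these spaces put
\[
X_n=\Big(\frac1j\sum_{n-j<i\le n}\zeta_i^{(j)}\Big)_j .
\]
Then $\|X_n\|\le1$. The families $(X_i)_{i\le0}$ and $(X_i)_{i\ge d}$ share only the $\zeta_i^{(j)}$ with $d-j<i\le0$. Resampling these shows that $\beta(d)\le\sum_{j>d}2j\pi_j\le\eps_d$.

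By the triangle inequality and by comparison with the Euclidean norm, the $j$th component of $S_n^*$ has expected norm at most
\[
a_j\min\big(n\pi_j,\sqrt{D_jn\pi_j/j}\big)\le n^{1/p}j^{1/p-1}.
\]
For fixed $j$ the left side is $O(\sqrt n)$, and $\sum_jj^{1/p-1}<\infty$. So $\E\|S_n^*\|=o(n^{1/p})$ by dominated convergence, and Theorem 1.1 gives $S_n^*/n^{1/p}\to0$ a.s.

Now take $n=D_j/\pi_j\ge2j$. The $j$th component of $S_n$ is a linear combination of at most $2n$ of the $\zeta_i^{(j)}$, and at least $n/2$ of them have coefficient $1$. Consider the event that a given coordinate is hit by exactly one of these vectors, and by one with coefficient $1$. It has probability at least $\frac12(1-1/n)^{2n}\ge1/32$. So with probability at least $1/64$, at least $D_j/64$ coordinates are of this kind. In that case $\|S_n\|\ge a_jD_j/64=n^{1/p}/64$. $\Box$

\bigskip
\noindent{\bf References}

\begin{enumerate}
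\item Azlarov, T. A., Volodin, N. A.: Laws of large numbers for identically distributed Banach-space valued random variables. Theory Probab. Appl. {\bf26}, 573--580 (1981).
\item Bai, Z., Hsing, T.: The broken sample problem. Probab. Theory Related Fields {\bf131}, 528--552 (2005).
\item de Acosta, A.: Inequalities for $B$-valued random vectors with applications to the strong law of large numbers. Ann. Probab. {\bf9}, 157--161 (1981).
\item Deb, N., Mukherjee, D.: Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978 (2024).
\item Dedecker, J., Merlev\`ede, F.: Convergence rates in the law of large numbers for Banach-valued dependent variables. Theory Probab. Appl. {\bf52}, 416--438 (2008).
\item Garsia, A. M.: Martingale Inequalities: Seminar Notes on Recent Progress. Benjamin, Reading (1973).
\item Hechner, F., Heinkel, B.: The Marcinkiewicz-Zygmund LLN in Banach spaces: a generalized martingale approach. J. Theor. Probab. {\bf23}, 509--522 (2010).
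\item Ibragimov, I. A.: Some limit theorems for stationary processes. Theory Probab. Appl. {\bf7}, 349--382 (1962).
\item Jiao, S., Wu, Y., Xu, J.: The broken sample problem revisited: proof of a conjecture by Bai-Hsing and high-dimensional extensions. arXiv:2503.14619 (2025).
\item Kiesel, R.: Strong laws and summability for sequences of $\varphi$-mixing random variables in Banach spaces. Electron. Commun. Probab. {\bf2}, 27--41 (1997).
\item Korzeniowski, A.: On Marcinkiewicz SLLN in Banach spaces. Ann. Probab. {\bf12}, 279--280 (1984).
\item Last, G.: Perturbation analysis of Poisson processes. Bernoulli {\bf20}, 486--513 (2014).
\item Last, G., Penrose, M. D.: Poisson process Fock space representation, chaos expansion and covariance inequalities. Probab. Theory Related Fields {\bf150}, 663--690 (2011).
\item Ledoux, M., Talagrand, M.: Probability in Banach Spaces. Springer, Berlin (1991).
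\item Li, D., Qi, Y., Rosalsky, A.: A refinement of the Kolmogorov-Marcinkiewicz-Zygmund strong law of large numbers. J. Theor. Probab. {\bf24}, 1130--1156 (2011); arXiv:1008.4341.
\item Mourier, E.: \'El\'ements al\'eatoires dans un espace de Banach. Ann. Inst. H. Poincar\'e {\bf13}, 161--244 (1953).
\item Neri, M.: Oscillations in the strong law of large numbers for dependent processes on Banach spaces. arXiv:2612.18519 (2026).
\item Nobel, A., Dembo, A.: A note on uniform laws of averages for dependent processes. Statist. Probab. Lett. {\bf17}, 169--172 (1993).
\item Peligrad, M.: An invariance principle for $\varphi$-mixing sequences. Ann. Probab. {\bf13}, 1304--1313 (1985).
\item Peligrad, M.: Convergence rates of the strong law for stationary mixing sequences. Z. Wahrsch. Verw. Gebiete {\bf70}, 307--314 (1985).
\item Rio, E.: A maximal inequality and dependent Marcinkiewicz-Zygmund strong laws. Ann. Probab. {\bf23}, 918--937 (1995).
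\item Zhang, L.: Rosenthal type inequalities for $B$-valued strong mixing random fields and their applications. Sci. China Ser. A {\bf41}, no.~7 (1998).
\end{enumerate}

\end{document}
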